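# The non-negative principal component of a Wigner matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic distribution of the maximum of $\langle x,Hx\rangle$ over unit vectors with non-negative entries, where $H$ is an $N\times N$ Wigner matrix with symmetrically distributed entries. The fluctuations are Gaussian, of order $N^{-1/2}$, and independent of the law of the entries. We prove analogous results for sample covariance matrices and for the ground state of the spherical perceptron above capacity. We also find the law of the outlier created by a sparse non-negative spike, which is not universal. The proofs rest on an exact comparison, valid for every symmetric matrix, between its maximum on a random orthant and the top eigenvalue of a random principal minor.

## 1. Introduction

This paper concerns the quantity
$$
\lambda_+(H):=\max\{\langle x,Hx\rangle : |x|=1,\ x_i\ge 0 \text{ for all } i\}
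$$
for a large real symmetric random matrix $H$. It is the value of non-negative principal component analysis, and also the smallest $z$ for which $z-H$ is copositive. The maximization is not a convex problem, and it is NP-hard in the worst case.

Let $H$ be a Wigner matrix with limiting spectrum $[-2,2]$. Without the sign constraint, the maximum has Tracy–Widom fluctuations of order $N^{-2/3}$. Soshnikov [14] proved that this law is universal among symmetric sub-Gaussian entry distributions.

Much less is known about $\lambda_+$. Montanari and Richard [10] showed that $\lambda_+(H)\to\sqrt2$ for the Gaussian orthogonal ensemble. They also found the first-order limits for Gaussian covariance matrices and for rank-one deformations, with a transition at strength $1/\sqrt2$ for sparse spikes. Their upper bound uses the Sudakov–Fernique inequality, and their lower bound a message passing algorithm. They point out that the tools of random matrix theory appear not to apply. Other cones were considered in [3].

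The situation is similar for singular values restricted to a cone. Thrampoulidis and Hassibi [16] asked whether the lower bounds obtained from Gaussian comparison are exact. Amelunxen and Lotz [1] asked for a formula that would transfer the distribution theory of ordinary singular values to restricted ones. To our knowledge, no limit law for $\lambda_+$ has appeared in the literature.

Our aim is to provide such a transfer for the orthant, without Gaussian or rotational symmetry, and to deduce the limit law and its universality. Informally, the results are as follows.

**(a)** For any symmetric matrix, the maximum on a random orthant stochastically dominates the top eigenvalue of a random principal minor. Its law is at most twice the law of that eigenvalue (Theorem 2.4). If the minor has a square root edge, the two laws agree down to the scale $N^{-2/3+o(1)}$ (Theorem 2.7).

**(b)** For Wigner matrices, $\sqrt N(\lambda_+(H)-\sqrt2)$ converges to a centred Gaussian of variance $1/2$ (Theorem 2.1). Universal limit laws also hold for the extreme singular values on the orthant and for the perceptron (Theorem 2.2).

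**(c)** For a sparse supercritical spike, $\lambda_+$ agrees in total variation with an ordinary outlier eigenvalue of a random minor (Theorem 2.8).

We assume that the entries have symmetric laws and subexponential tails. The tail assumption is used to quote known spectral estimates. Symmetry is essential to our method, because it makes all orthants equivalent. We make no claim about skewed entries.

### 1.1. Outline of the proof

A maximizer on an orthant is a top eigenvector of the minor indexed by its support; compare the description of Pareto eigenvalues in [13]. Conversely, the signs of the vector on its support and of the gradient off its support determine the orthant. We may therefore count orthants by counting supports. Sign counting of this kind goes back to [2, 12, 17], and sums over faces are familiar from the tube method for Gaussian fields [15].

The count loses a factor of two, because an eigenvector has two signs. This is enough to change a limit law. To remove the factor, we add a random linear term of strength $N^{-1/6+o(1)}$. At this strength almost every minor has a unique local maximum, a phenomenon studied for Gaussian matrices by Fyodorov and Le Doussal [6]. The correspondence between orthants and supports then becomes almost bijective.

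Finally, we switch the linear term off continuously. The resulting change in the maximum is governed by a quadratic form of the resolvent of the minor, just outside its spectrum. This quadratic form is concentrated, so the factor of two does no harm when we estimate it.

## 2. Formulation of results

### 2.1. The setup

All matrix entries $X_{ij}$ below are real and have symmetric laws. They satisfy
$$
\mathbb P(|X_{ij}|\ge x)\le\vartheta^{-1}e^{-x^\vartheta}
$$
for a fixed $\vartheta>0$, and need not be identically distributed.

A *Wigner matrix* is a symmetric matrix $H=N^{-1/2}(X_{ij})_{i,j\le N}$ whose entries with $i\le j$ are independent and satisfy $\mathbb EX_{ij}^2=1+\delta_{ij}$. A *data matrix* is an $m\times N$ matrix $X$ with independent entries of variance one.

Eigenvalues are ordered as $\lambda_1\ge\lambda_2\ge\cdots$, and an eigenvalue whose index exceeds the dimension is $-\infty$. We write $\mathbb S$ for the unit sphere of $\mathbb R^N$, $\Phi$ for the standard normal distribution function, and $t_-:=\max(-t,0)$. An event holds *with high probability* if, for every $D>0$, it fails with probability at most $N^{-D}$ for large $N$.

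### 2.2. Heuristics of the fluctuations

Suppose that the support of the maximizer behaves like a uniformly random set $S\subset\{1,\dots,N\}$. The corresponding minor of $H$ has top eigenvalue about $2\sqrt{|S|/N}$, with an error of order $N^{-2/3}$. The binomial variable $|S|$ produces larger fluctuations, of order $N^{-1/2}$. These are Gaussian and do not involve the entries of $H$.

The support is selected by a maximization, however, and so could be biased towards large sets. Our main task is to show that the effect of this bias is negligible.

### 2.3. The limit laws

**Theorem 2.1 (Wigner matrices).** *Let $H$ be a Wigner matrix and let $\tau>0$. For large $N$,*
$$
\sup_{y\in\mathbb R}\Big|\mathbb P\Big(\sqrt{2N}\,\big(\lambda_+(H)-\sqrt2\big)\le y\Big)-\Phi(y)\Big|\le N^{-1/6+\tau}.
$$

For a data matrix we consider three quantities:
$$
Y_1:=\max_{x\in\mathbb S,\,x\ge0}\frac{|Xx|^2}N,\qquad
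Y_2:=\min_{x\in\mathbb S,\,x\ge0}\frac{|Xx|^2}N,\qquad
Y_3:=\min_{x\in\mathbb S}\frac1N\sum_{\mu=1}^m\big((Xx)_\mu\big)_-^2 .
$$
The first is the statistic of non-negative principal component analysis. The second is the squared smallest singular value on the orthant. The third is the ground state energy of the spherical perceptron with quadratic cost at zero margin, a model studied by the replica method in [5].

**Theorem 2.2 (Data matrices).** *Suppose that $\alpha:=m/N$ has a limit in the range shown below. For every $\tau>0$ and large $N$,*
$$
\sup_{y\in\mathbb R}\Big|\mathbb P\Big(\sqrt N\,(Y_j-e_j)\le\sigma_jy\Big)-\Phi(y)\Big|\le N^{-1/6+\tau}.
$$

| $j$ | Range | $e_j$ | $\sigma_j$ |
|---|---|---|---|
| 1 | $(0,\infty)\setminus\{1/2\}$ | $(\sqrt\alpha+1/\sqrt2)^2$ | $(\sqrt{2\alpha}+1)/2$ |
| 2 | $(1/2,\infty)$ | $(\sqrt\alpha-1/\sqrt2)^2$ | $(\sqrt{2\alpha}-1)/2$ |
| 3 | $(2,\infty)$ | $(\sqrt{\alpha/2}-1)^2$ | $(\sqrt\alpha-\sqrt2)/2$ |

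### 2.4. Comparison with a random minor

Both theorems follow from a general comparison, which we state for two models at once.

**Definition 2.3.** Each model has a finite index set $J$. It assigns a cone $K_\varepsilon$ and a function $f_\varepsilon$ to each $\varepsilon\in\{\pm1\}^J$. It also assigns a symmetric operator $A_S$ on a subspace $L_S\subset\mathbb R^N$ to each $S\subset J$.

*(O) The orthant model.* The data are a symmetric matrix $A$ and a partition $\{1,\dots,N\}=T\sqcup J$. Set
$$
K_\varepsilon:=\{x:\varepsilon_ix_i\ge0\text{ for }i\in J\},\qquad f_\varepsilon(x):=\langle x,Ax\rangle .
$$
Let $L_S:=\mathbb R^{T\cup S}$, and let $A_S$ be the principal minor of $A$ indexed by $T\cup S$.

*(P) The perceptron model.* The data are nonzero vectors $(\xi_\mu)_{\mu\in J}$ in $\mathbb R^N$. Set $K_\varepsilon=L_S:=\mathbb R^N$ and
$$
f_\varepsilon(x):=-\sum_{\mu\in J}\big(\varepsilon_\mu\langle\xi_\mu,x\rangle\big)_-^2,\qquad
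A_S:=-\sum_{\mu\in S}\xi_\mu\xi_\mu^{\mathsf T}.
$$

In both models, $\Lambda_\varepsilon:=\max_{K_\varepsilon\cap\mathbb S}f_\varepsilon$.

**Theorem 2.4 (Exact comparison).** *In either model, for arbitrary deterministic data, every $z\in\mathbb R$ and every $B\subset\mathbb R$,*
$$
\#\{\varepsilon:\Lambda_\varepsilon<z\}\le\#\{S:\lambda_1(A_S)<z\},\tag{2.1}
$$
$$
\#\{\varepsilon:\Lambda_\varepsilon\in B\}\le2\,\#\{S:\lambda_1(A_S)\in B\}.\tag{2.2}
$$

In probabilistic statements, $\varepsilon$ and $S$ are uniformly distributed and independent of the data, and $J$ is deterministic.

**Remark 2.5.** By (2.2), every concentration estimate for $\lambda_1(A_S)$ passes to $\Lambda_\varepsilon$, with no independence or moment assumption on the data.

The factor two cannot be lowered. Take $T=\varnothing$ and $A_{ij}=1/N$. Then $\lambda_1(A_S)=|S|/N$ for nonempty $S$, whereas $\Lambda_\varepsilon$ is the frequency of the more common sign in $\varepsilon$. The first has Gaussian fluctuations, and the second fluctuates like the absolute value of a Gaussian.

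The following condition excludes such examples.

**Definition 2.6.** A sequence of models with random data has a *regular edge* if there are a constant $C_0$ and deterministic numbers $g=g_N\in[0,C_0]$ with the following property. For every sufficiently small fixed $\tau>0$, and $\kappa=N^{-2/3+\tau}$, the eigenvalues of $A_S$ satisfy with high probability
$$
\#\{a:\lambda_1-\lambda_a\le\kappa\}\ge\frac{N\kappa^{3/2}}{C_0},\qquad
\Big|\frac1N\sum_a\frac1{\lambda_1-\lambda_a+\kappa}-g\Big|\le C_0\sqrt\kappa.\tag{2.3}
$$

**Theorem 2.7 (Comparison at the edge scale).** *Suppose that the edge is regular. For all $\tau,D>0$, large $N$ and all $z\in\mathbb R$,*
$$
\mathbb P\big(\lambda_1(A_S)\ge z\big)\le\mathbb P(\Lambda_\varepsilon\ge z)\le\mathbb P\big(\lambda_1(A_S)\ge z-N^{-2/3+\tau}\big)+N^{-D}.
$$

### 2.5. The outlier of a sparse deformation

**Theorem 2.8.** *Fix $\theta>1/\sqrt2$ and $c>0$. Let $v\ge0$ be a deterministic unit vector with support $T$, such that $v_i\ge N^{-1/2+c}$ for $i\in T$. Let $H$ be a Wigner matrix and $M:=H+\theta vv^{\mathsf T}$. Let $M_S$ be the minor on $T\cup S$, where $S$ is a uniform subset of the complement of $T$.*

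*(i) The total variation distance between the laws of $\lambda_+(M)$ and $\lambda_1(M_S)$ is $O(N^{-D})$ for every $D$.*

*(ii) Suppose also that $v$ is a fixed, finitely supported vector, and that the diagonal and the off-diagonal variables $X_{ij}$ each have a common law independent of $N$. Put $q:=1/(2\theta^2)$ and $\kappa_4:=\mathbb EX_{12}^4-3$. Then*
$$
\sqrt N\Big(\lambda_+(M)-\theta-\frac1{2\theta}\Big)\ \Longrightarrow\ (1-q)\langle v,Xv\rangle+Z,
$$
*where $Z$ is an independent centred Gaussian of variance*
$$
\frac q2+2q(1-q)+\kappa_4\,q(1-q)^2\sum_iv_i^4 .
$$

Since $\lambda_+(M)$ is nondecreasing in $\theta$, Theorems 2.1 and 2.8 also show that $\lambda_+(M)\to\sqrt2$ in probability for $0\le\theta\le1/\sqrt2$. Thus the threshold found in [10] is universal for these spikes, while the law of the outlier is not.

## 3. Tools

We collect here the results that we use without proof. The first is [4, Theorem 2.2] for Wigner matrices and [11, Theorem 3.3] for covariance matrices.

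**Theorem 3.1 (Rigidity).** *Consider one of the following two cases.*

1. *$B$ is an $n\times n$ Wigner matrix, $\varrho$ is the semicircle law, and $E_\pm=\pm2$.*
2. *$B=Y^{\mathsf T}Y/n$, where $Y$ is an $\ell\times n$ data matrix and $r=\ell/n$ has a limit in $(0,\infty)\setminus\{1\}$. Here $\varrho$ is the corresponding Marchenko–Pastur law, and $E_\pm=(\sqrt r\pm1)^2$.*

*For every $\tau>0$, with high probability,*
$$
\sup_x\big|\#\{a:\lambda_a(B)\ge x\}-n\varrho([x,\infty))\big|\le n^\tau,\qquad|\lambda_1(B)-E_+|\le n^{-2/3+\tau}.
$$
*In the second case, if $r>1$, we also have $|\lambda_n(B)-E_-|\le n^{-2/3+\tau}$ with high probability.*

The next theorem is due to Knowles and Yin, and is needed only in Section 7. Part (i) follows from [7, Theorems 2.3 and 2.7]. Part (ii) is the rank-one case of [8, Theorem 2.5] with vanishing third moments.

**Theorem 3.2 (Ordinary outliers).** *Let $H=n^{-1/2}X$ be an $n\times n$ Wigner matrix and $v$ a deterministic unit vector. Let $d=d_n\to d_\infty\in(1,\infty)$ and $E:=d+1/d$.*

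*(i) For every $\tau>0$, with high probability,*
$$
|\lambda_1(H+dvv^{\mathsf T})-E|+\max_i\Big|\big((E-H)^{-1}v\big)_i-\frac{v_i}d\Big|\le n^{-1/2+\tau}.
$$

*(ii) Suppose that $v$ and the entry laws are as in Theorem 2.8(ii), and put $q=d_\infty^{-2}$. Then $\sqrt n\,(\lambda_1(H+dvv^{\mathsf T})-E)$ converges in law to $(1-q)\langle v,Xv\rangle$ plus an independent centred Gaussian of variance $2q(1-q)+\kappa_4q(1-q)^2\sum_iv_i^4$.*

Finally, let $\gamma_a$ be independent standard Gaussians and $c_a$ deterministic real numbers. By Bernstein's inequality, with high probability and uniformly in the coefficients,
$$
\Big|\sum_ac_a(\gamma_a^2-1)\Big|\le(\log N)^2\Big(\sum_ac_a^2\Big)^{1/2}.\tag{3.1}
$$

## 4. Counting orthants and reduction to minors

In this section the data are deterministic.

Let $B$ be a symmetric operator with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$. Call a vector $b$ *generic* for $B$ if it is orthogonal to no eigenspace of $B$. For such $b$, set $\phi(z):=|(z-B)^{-1}b|^2$. Let $\mathcal C(B,b)$ be the set of vectors $(z-B)^{-1}b$ for which $\phi(z)=1$ and
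$$
\text{either}\quad z>\lambda_1,\qquad\text{or}\quad\lambda_2<z<\lambda_1\ \text{ and }\ \phi'(z)\ge0 .\tag{4.1}
$$
By Lemma A.1, this set has at most two elements and contains every local maximizer of $\langle x,Bx\rangle+2\langle b,x\rangle$ on the unit sphere.

For $x\in K_\varepsilon$, define
$$
S(\varepsilon,x):=\begin{cases}\{i\in J:x_i\ne0\}&\text{in model (O)},\\ \{\mu\in J:\varepsilon_\mu\langle\xi_\mu,x\rangle\le0\}&\text{in model (P)}.\end{cases}
$$
We write $h_S$ for the orthogonal projection of $h\in\mathbb R^N$ onto $L_S$.

**Lemma 4.1.** *Fix $z\in\mathbb R$. For Lebesgue almost every $h\in\mathbb R^N$, the following hold for all $\varepsilon$.*

*(i) Let $x$ be a local maximizer of $f_\varepsilon(x)-z|x|^2+2\langle h,x\rangle$ on $K_\varepsilon$, and let $S=S(\varepsilon,x)$. Then $\lambda_1(A_S)<z$, and $S$ determines $\varepsilon$.*

*(ii) Let $x$ be a local maximizer of $f_\varepsilon(x)+2\langle h,x\rangle$ on $K_\varepsilon\cap\mathbb S$, and let $S=S(\varepsilon,x)$. Then $x\in\mathcal C(A_S,h_S)$ and $f_\varepsilon(x)=\langle x,A_Sx\rangle$, and the pair $(S,x)$ determines $\varepsilon$.*

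*Proof.* After removing a null set, we may assume that $h_S$ is generic for $A_S$ for every $S$.

In both models, $x$ has a neighbourhood $U$ in $L_S$ such that $U\subset K_\varepsilon$ and
$$
f_\varepsilon(y)\ge\langle y,A_Sy\rangle\quad(y\in U),\qquad f_\varepsilon(x)=\langle x,A_Sx\rangle .
$$
This is immediate in (O). In (P), the terms with $\mu\notin S$ vanish near $x$. For the other terms we use $t_-^2\le t^2$, with equality when $t\le0$.

Hence $x$ remains a local maximizer when $f_\varepsilon$ is replaced by the quadratic form of $A_S$, and $K_\varepsilon$ by $L_S$. In case (ii), Lemma A.1 gives $x\in\mathcal C(A_S,h_S)$. In case (i), we get $z-A_S\ge0$ and $(z-A_S)x=h_S$. Genericity prevents $z$ from being an eigenvalue, so $z>\lambda_1(A_S)$ and $x=(z-A_S)^{-1}h_S$. In particular, $S$ determines $x$. This includes the case $L_S=\{0\}$.

It remains to recover $\varepsilon$ from $(S,x)$.

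In model (O), we have $\varepsilon_i=\operatorname{sign}x_i$ for $i\in S$. For $i\in J\setminus S$, move $x$ in the coordinate direction $\varepsilon_ie_i$, normalizing in case (ii). Local optimality gives
$$
\varepsilon_i(Ax+h)_i\le0 .
$$
For each $S$, the finitely many possible vectors $x$ depend on $h$ only through $h_S$. By Fubini's theorem, $(Ax+h)_i\neq0$ for all of them, for almost every $h$. This determines $\varepsilon_i$.

In model (P), the pair $(S,x)$ determines $\varepsilon_\mu$ unless $x\perp\xi_\mu$. In case (i), this exception forces $h$ into the proper subspace $(z-A_S)\xi_\mu^\perp$. In case (ii), it forces $h$ into the image of the $(N-1)$-dimensional manifold $\mathbb R\times(\mathbb S\cap\xi_\mu^\perp)$ under the smooth map $(z',y)\mapsto(z'-A_S)y$. Both are null sets. ∎

*Proof of Theorem 2.4.* Suppose that $\Lambda_\varepsilon<z$. By homogeneity,
$$
f_\varepsilon(x)-z|x|^2\le-(z-\Lambda_\varepsilon)|x|^2\qquad(x\in K_\varepsilon).
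$$
The function in Lemma 4.1(i) therefore attains its maximum. Choosing one maximizer for each such $\varepsilon$ gives an injection into $\{S:\lambda_1(A_S)<z\}$. This proves (2.1).

For (2.2), choose $h$ so that Lemma 4.1(ii) applies to $h/k$ for every integer $k\ge1$. Let $x_k(\varepsilon)$ maximize $f_\varepsilon(x)+2\langle h,x\rangle/k$ on $K_\varepsilon\cap\mathbb S$. The map $\varepsilon\mapsto S(\varepsilon,x_k(\varepsilon))$ is at most two-to-one. There are finitely many such maps, so along a subsequence it equals a fixed map $\varepsilon\mapsto S(\varepsilon)$. Along this subsequence, Lemma A.1(iii) gives
$$
\Lambda_\varepsilon=\lim_k\big\langle x_k(\varepsilon),A_{S(\varepsilon)}x_k(\varepsilon)\big\rangle=\lambda_1(A_{S(\varepsilon)}).
$$
This proves (2.2). ∎

## 5. The case of a regular edge

In this section we prove Theorem 2.7. Its first inequality follows by averaging (2.1) over the data, so we only consider the second.

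Fix a small $\tau>0$ and set
$$
\eta:=N^{-2/3+\tau},\qquad\kappa:=N^{-2/3+3\tau},\qquad s:=N^{-1/6+\tau/2},\qquad\omega:=N^{-1/2}\log N .
$$
For large $N$ these parameters satisfy
$$
s^2\eta^{-1/2}=N^{\tau/2},\qquad s^2\kappa^{-1/2}=N^{-\tau/2},\qquad s\omega\le\kappa .\tag{5.1}
$$

Let $h$ be a centred Gaussian vector with covariance $N^{-1}I$, independent of everything else. For a given $S$, let $\lambda_a$ be the eigenvalues of $A_S$. Let $w_a$ be the coordinates of $h_S$ in an orthonormal eigenbasis chosen independently of $h$. Put
$$
R:=(\lambda_1+\kappa-A_S)^{-1}.
$$
Given the data and $h$, we call $S$ *good* if $\dim L_S\ge2$ and the following four conditions hold:

- **(G1)** $s^2\sum_aw_a^2(z-\lambda_a)^{-2}>1$ for all $z\in(\lambda_2,\lambda_1)$;
- **(G2)** $s^2|Rh_S|^2\le1$;
- **(G3)** $|\langle h_S,Rh_S\rangle-g|\le2C_0\sqrt\kappa$;
- **(G4)** $\max_a|w_a|\le\omega$.

**Lemma 5.1.** *A uniformly random $S$ is good with high probability.*

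*Proof.* Condition on the data and on $S$. We may assume (2.3) at both scales $\eta$ and $\kappa$. The $w_a$ are then independent centred Gaussians of variance $1/N$, which gives (G4).

Let $j$ be the number of eigenvalues within $\eta$ of $\lambda_1$. Then $j\ge N\eta^{3/2}/C_0=N^{3\tau/2}/C_0$. By (3.1), $\sum_{a\le j}w_a^2\ge j/(2N)$ with high probability. For $z\in(\lambda_2,\lambda_1)$ and $a\le j$ we have $|z-\lambda_a|\le\eta$. The expression in (G1) is therefore at least
$$
\frac{s^2j}{2N\eta^2}\ge\frac{N^{\tau/2}}{2C_0}>1 .
$$

Next, subtracting the sums in (2.3) at the two scales gives
$$
\frac{\kappa-\eta}N\operatorname{Tr}R^2\le\frac1N\sum_a\Big(\frac1{\lambda_1-\lambda_a+\eta}-\frac1{\lambda_1-\lambda_a+\kappa}\Big)\le2C_0\sqrt\kappa .
$$
Thus $N^{-1}\operatorname{Tr}R^2\le4C_0\kappa^{-1/2}$. With (G4) and (5.1), this yields
$$
s^2|Rh_S|^2\le4C_0(\log N)^2N^{-\tau/2}\le1,
$$
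which is (G2). Finally, (3.1) gives with high probability
$$
\big|\langle h_S,Rh_S\rangle-N^{-1}\operatorname{Tr}R\big|\le2\sqrt{C_0}\,(\log N)^2N^{-1/2}\kappa^{-1/4}=o(\sqrt\kappa).
$$
Together with (2.3), this proves (G3). ∎

**Lemma 5.2.** *Let $S$ be good and let $h_S$ be generic for $A_S$.*

*(i) The set $\mathcal C(A_S,sh_S)$ has exactly one element.*

*(ii) Every unit vector $x\in L_S$ satisfies*
$$
\langle x,A_Sx\rangle+2s\langle h,x\rangle\le\lambda_1(A_S)+s^2g+(1+2C_0)\kappa .
$$

*(iii) If $0<u\le s$ and $x\in\mathcal C(A_S,uh_S)$, then*
$$
\langle h,x\rangle\ge ug-(2C_0+2)\kappa/s .
$$

*Proof.* Condition (G1) rules out the second alternative in (4.1), which proves (i).

For (ii), complete the square:
$$
\langle x,A_Sx\rangle+2s\langle h,x\rangle=\lambda_1+\kappa-\langle x,R^{-1}x\rangle+2s\langle h_S,x\rangle\le\lambda_1+\kappa+s^2\langle h_S,Rh_S\rangle .
$$
Now apply (G3) and $s^2\le\sqrt\kappa$.

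For (iii), write $x=u(z-A_S)^{-1}h_S$ with $z>\lambda_2$. The norm of $(z-A_S)^{-1}h_S$ is strictly decreasing for $z>\lambda_1$. Hence $|x|=1$ and (G2) imply $z\le\lambda_1+\kappa$.

The top eigendirection contributes at least $-|w_1|$ to $\langle h,x\rangle$. In all other directions the denominator $z-\lambda_a$ is positive. Therefore
$$
\langle h,x\rangle\ge-\omega+u\sum_{a\ge2}\frac{w_a^2}{\lambda_1+\kappa-\lambda_a}\ge ug-\omega-2C_0s\sqrt\kappa-\frac{s\omega^2}\kappa .
$$
By (5.1), each of $\omega$, $s\sqrt\kappa$ and $s\omega^2/\kappa$ is at most $\kappa/s$. ∎

*Proof of Theorem 2.7.* For $u\ge0$ define
$$
F(u):=\max_{x\in K_\varepsilon\cap\mathbb S}\big(f_\varepsilon(x)+2u\langle h,x\rangle\big).
$$
Choose a maximizer $x(u)$ measurably, and set $S_u:=S(\varepsilon,x(u))$. The function $F$ is convex and Lipschitz, and $2\langle h,x(u)\rangle$ is a subgradient at $u$. Hence
$$
\Lambda_\varepsilon=F(0)=F(s)-2\int_0^s\langle h,x(u)\rangle\,du .\tag{5.2}
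$$

*Step 1. The selected sets are good.* Fix $u>0$. By Lemma 4.1(ii), almost surely in the data and $h$, we have $x(u)\in\mathcal C(A_{S_u},uh_{S_u})$, and the map $\varepsilon\mapsto S_u$ is at most two-to-one. Let $p$ be the probability that a uniform $S$ is not good. Then
$$
\mathbb P(S_u\text{ is not good})\le2p .
$$
By Fubini's theorem and Markov's inequality, the set of $u\in(0,s)$ for which $S_u$ is not good has measure at most $1/N$, except with probability $2Np$. By Lemma 5.1, this bound on the measure holds with high probability. So do the events that $S_s$ is good and that $|h|\le2$. We work on the intersection of these three events.

*Step 2. Removal of the field.* When $S_u$ is good, we use Lemma 5.2(iii). Otherwise we use $\langle h,x(u)\rangle\ge-2$. Since $0\le g\le C_0$ and $1/N\le\kappa$, we obtain
$$
2\int_0^s\langle h,x(u)\rangle\,du\ge s^2g-C\kappa,
$$
where $C$ depends only on $C_0$. On the other hand, Lemma 5.2(ii) gives
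$$
F(s)\le\lambda_1(A_{S_s})+s^2g+C\kappa .
$$
The terms $s^2g$ cancel in (5.2). We conclude that, with high probability,
$$
S_s\text{ is good}\qquad\text{and}\qquad\Lambda_\varepsilon\le\lambda_1(A_{S_s})+2C\kappa .\tag{5.3}
$$

*Step 3. Counting without loss.* By Lemmas 4.1(ii) and 5.2(i), each good set has at most one preimage under $\varepsilon\mapsto S_s$. There are equally many sign vectors and subsets of $J$. Therefore
$$
\mathbb P\big(S_s\text{ is good},\ \lambda_1(A_{S_s})\ge z-2C\kappa\big)\le\mathbb P\big(\lambda_1(A_S)\ge z-2C\kappa\big).
$$
Combine this with (5.3). Since $2C\kappa\le N^{-2/3+4\tau}$ for large $N$, and $\tau$ may be arbitrarily small, the theorem follows. ∎

## 6. Conclusion of the proof of Theorems 2.1 and 2.2

For $\lambda_+(H)$, $Y_1$ and $-Y_2$, use model (O) with $T=\varnothing$ and with $A=H$, $X^{\mathsf T}X/N$ and $-X^{\mathsf T}X/N$, respectively. For $-Y_3$, use model (P), taking the $\xi_\mu$ to be the rows of $X/\sqrt N$. A zero row occurs with exponentially small probability, and on that event we replace it by any nonzero vector.

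By symmetry of the entries, the law of $H$ is unchanged under conjugation by a diagonal sign matrix. Likewise, the law of $X$ is unchanged when rows or columns change sign. Each of the four quantities thus has the law of the corresponding $\Lambda_\varepsilon$, up to the exponentially small modification just made.

Put $t:=|S|/N$. Its mean $t_0$ equals $1/2$ in the first three cases and $\alpha/2$ in the last. Its variance is $t_0/(2N)$, and with high probability
$$
|t-t_0|\le N^{-1/2}\log N .\tag{6.1}
$$

Given $S$, the matrix $A_S$ is a scalar multiple of a matrix covered by Theorem 3.1. Under (6.1), the restrictions on $\alpha$ keep its aspect ratio away from one, and above one in the last two cases. We obtain measures $\nu_t$ of mass at most one, with right endpoint $E(t)$, such that for every $\tau'>0$, with high probability,
$$
\sup_x\big|\#\{a:\lambda_a\ge x\}-N\nu_t([x,\infty))\big|\le N^{\tau'},\qquad|\lambda_1-E(t)|\le N^{-2/3+\tau'} .\tag{6.2}
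$$
These bounds are uniform over sets satisfying (6.1), since Theorem 3.1 applies along any sequence of them.

The measures $\nu_t$ are rescaled, and possibly reflected, semicircle or Marchenko–Pastur laws. In particular,
$$
\nu_t([E(t)-y,E(t)])\asymp y^{3/2}\qquad(0<y\le1).\tag{6.3}
$$
The endpoints and the integrals $g(t):=\int(E(t)-x)^{-1}\nu_t(dx)$ are explicit:

| Quantity | $E(t)$ | $g(t)$ |
|---|---|---|
| $\lambda_+(H)$ | $2\sqrt t$ | $\sqrt t$ |
| $Y_1$ | $(\sqrt\alpha+\sqrt t)^2$ | $(\sqrt{\alpha/t}+1)^{-1}$ |
| $-Y_2$ | $-(\sqrt\alpha-\sqrt t)^2$ | $(\sqrt{\alpha/t}-1)^{-1}$ |
| $-Y_3$ | $-(\sqrt t-1)^2$ | $(\sqrt t-1)^{-1}$ |

**Lemma 6.1.** *In all four cases the edge is regular, with $g=g(t_0)$.*

*Proof.* Let $\kappa=N^{-2/3+\tau}$, and assume (6.1) and (6.2) with $\tau'=\tau/2$. The number of eigenvalues within $\kappa$ of $\lambda_1$ is at least
$$
N\nu_t([E(t)-\kappa/2,E(t)])-N^{\tau/2}\ge cN\kappa^{3/2}.
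$$

For the second condition in (2.3), put $\psi(x):=(\lambda_1+\kappa-x)^{-1}$. This function is positive, increasing and at most $2/\kappa$ on a half-line containing both the spectrum and the support of $\nu_t$. Integration by parts and (6.2) give
$$
\Big|\frac1N\sum_a\psi(\lambda_a)-\int\psi\,d\nu_t\Big|\le\frac{2N^{\tau/2}}{N\kappa}=o(\sqrt\kappa).
$$
Set $\kappa':=\lambda_1+\kappa-E(t)$, so that $\kappa'\asymp\kappa$. A dyadic decomposition in $E(t)-x$, together with (6.3), gives
$$
0\le g(t)-\int\psi\,d\nu_t=\int\frac{\kappa'\,\nu_t(dx)}{(E(t)-x)(E(t)-x+\kappa')}\le C\sqrt\kappa .
$$
Finally, $|g(t)-g(t_0)|\le CN^{-1/2}\log N=o(\sqrt\kappa)$. ∎

We can now finish the proof. By (6.1), (6.2) and Taylor's formula, with high probability
$$
\sqrt N\big(\lambda_1(A_S)-E(t_0)\big)=E'(t_0)\sqrt N\,(t-t_0)+O(N^{-1/6+\tau'}).
$$
By the Berry–Esseen theorem, the first term on the right is within $O(N^{-1/2})$, in Kolmogorov distance, of a centred Gaussian with variance $E'(t_0)^2t_0/2$. This variance is $1/2$ for Wigner matrices, and $\sigma_j^2$ in the other three cases. It is bounded away from zero.

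By Lemma 6.1 and Theorem 2.7, replacing $\lambda_1(A_S)$ with $\Lambda_\varepsilon$ costs a further shift of $N^{-1/6+\tau'}$ on this scale, and a probability $N^{-D}$. The Gaussian density is bounded, so the total Kolmogorov distance is $O(N^{-1/6+\tau'})$. Taking $\tau'<\tau$ proves both theorems. ∎

## 7. The outlier: Proof of Theorem 2.8

Here the spike selects the sign of the eigenvector, and so removes the factor of two by itself.

We use model (O) with $A=M$ and $T=\operatorname{supp}v$. Note that $|T|\le N^{1-2c}$. Fix $z$ with
$$
\sqrt2<z<\theta+\frac1{2\theta}.
$$
Call $S$ *typical* if $\lambda_1(H_S)<z<\lambda_1(M_S)$ and $M_S$ has a unit top eigenvector $u_S$ that is strictly positive on $T$. For typical $S$, the eigenvalue $\lambda_1(M_S)$ is simple, by interlacing.

*Step 1. A uniform set is typical with high probability.* Put $n:=|T|+|S|$ and $t:=n/N$, so that $t=1/2+o(1)$ with high probability. Given $S$, we have
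$$
M_S=\sqrt t\,(H'+dvv^{\mathsf T}),\qquad d:=\theta/\sqrt t,
$$
where $H'$ is an $n\times n$ Wigner matrix. We also have $\sqrt t\,(d+1/d)=\theta+t/\theta$. The two eigenvalue inequalities therefore follow from Theorems 3.1 and 3.2(i).

The top eigenvector is proportional to $(\lambda-H')^{-1}v$, where $\lambda=\lambda_1(H'+dvv^{\mathsf T})$. Both $\lambda$ and $d+1/d$ are bounded away from the spectrum of $H'$. By Theorem 3.2(i) and the resolvent identity, the entries of this vector are $v_i/d+O(N^{-1/2+c/2})$. They are positive on $T$.

*Step 2. Exceptional orthants.* Fix $H$, and let $b$ be the number of sets that are not typical. Define
$$
O_\varepsilon:=\{x\in K_\varepsilon:x_i\ge0\text{ for }i\in T\},\qquad K'_\varepsilon:=\{x\in K_\varepsilon:\langle v,x\rangle\ge0\}.
$$
Then $O_\varepsilon\subset K'_\varepsilon$. Let $\mu_\varepsilon\le\mu'_\varepsilon$ be the maxima of $\langle x,Mx\rangle$ over the unit vectors of these two cones.

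We claim that at most $b$ sign vectors satisfy $\mu'_\varepsilon<z$. For such an $\varepsilon$, consider
$$
\langle x,(M-z)x\rangle+2\langle h,x\rangle\qquad(x\in K'_\varepsilon).
$$
Its maxima on $K'_\varepsilon$ and on the face $\langle v,x\rangle=0$ are attained. They are finite convex functions of $h$, and hence continuous. At $h=v$, the first maximum is positive, as one sees by taking $x$ to be a small multiple of $v$. The second is zero.

For $h$ near $v$, a maximizer therefore satisfies $\langle v,x\rangle>0$, and so is a local maximizer on $K_\varepsilon$. Choose one such $h$ for all these $\varepsilon$, outside the null set of Lemma 4.1. Part (i) of that lemma gives an injection into $\{S:\lambda_1(M_S)<z\}$. This proves the claim.

Moreover, (2.2) applied to $H$ shows that at most $2b$ sign vectors satisfy $\max_{K_\varepsilon\cap\mathbb S}\langle x,Hx\rangle\ge z$. Thus all but $3b$ sign vectors satisfy
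$$
\max_{K_\varepsilon\cap\mathbb S}\langle x,Hx\rangle<z\le\mu'_\varepsilon .\tag{7.1}
$$

*Step 3. An almost bijective correspondence.* Choose a new $h$ so that Lemma 4.1(ii) applies to every $h/k$. For $\varepsilon$ satisfying (7.1), let $x_k$ maximize $\langle x,Mx\rangle+2\langle h,x\rangle/k$ on $K'_\varepsilon\cap\mathbb S$.

The quadratic forms of $M$ and $H$ agree on $v^\perp$. Hence (7.1) gives $\langle v,x_k\rangle>0$ for large $k$, and Lemma 4.1(ii) applies to $x_k$. Pass to a subsequence along which $S(\varepsilon,x_k)=:S(\varepsilon)$ is independent of $k$ for all these $\varepsilon$. At most $2b$ of them give a set that is not typical.

Suppose that $S=S(\varepsilon)$ is typical. By Lemma A.1(iii), the two possible elements of $\mathcal C(M_S,h_S/k)$ tend to $u_S$ and $-u_S$. Since $\langle v,u_S\rangle>0$, only the first is compatible with $\langle v,x_k\rangle>0$ for large $k$. So $S$ determines $x_k$, and therefore $\varepsilon$.

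Furthermore, $x_k\to u_S$. The limit belongs to $K_\varepsilon$ and is positive on $T$, so it belongs to $O_\varepsilon$. It follows that
$$
\mu_\varepsilon=\mu'_\varepsilon=\lambda_1(M_{S(\varepsilon)}).
$$
We have shown that, for every $B\subset\mathbb R$,
$$
\#\{\varepsilon:\mu_\varepsilon\in B\}\le\#\{S:\lambda_1(M_S)\in B\}+5b .
$$

Sign changes outside $T$ preserve the law of $M$, so each $\mu_\varepsilon$ has the law of $\lambda_+(M)$. Divide by $2^{|J|}$ and average over $H$. The total variation distance in (i) is then at most $5\,\mathbb P(S\text{ is not typical})$. By Step 1, this proves (i).

*Step 4. The limit law.* Under the assumptions of (ii), write
$$
\sqrt N\Big(\lambda_1(M_S)-\theta-\frac1{2\theta}\Big)=\sqrt n\Big(\lambda_1(H'+dvv^{\mathsf T})-d-\frac1d\Big)+\frac{\sqrt N\,(t-1/2)}\theta .
$$
Conditionally on $S$, the first term has the limit in Theorem 3.2(ii), with $q=1/(2\theta^2)$, along every sequence with $t\to1/2$. The second term depends only on $S$. It converges to a centred Gaussian of variance $1/(4\theta^2)=q/2$. The two limits are therefore independent, and (ii) follows from (i). ∎

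## Appendix: Quadratic functions on a sphere

A quadratic function on a sphere has at most one local maximizer that is not global. This is due to Martínez [9]. We include a proof of the version used above.

**Lemma A.1.** *Let $B$ be a symmetric operator on a nonzero Euclidean space, and let $b$ be generic for $B$.*

*(i) The first alternative in (4.1) gives exactly one element of $\mathcal C(B,b)$, and the second gives at most one.*

*(ii) Every local maximizer of $\langle x,Bx\rangle+2\langle b,x\rangle$ on the unit sphere lies in $\mathcal C(B,b)$.*

*(iii) If $x_k\in\mathcal C(B,b/k)$ and $k\to\infty$, then $\langle x_k,Bx_k\rangle\to\lambda_1$. If $\lambda_1$ is simple, let $u$ be its unit eigenvector with $\langle u,b\rangle>0$. Then the elements of the first kind tend to $u$, and those of the second kind tend to $-u$.*

*Proof.* The function $\phi$ decreases strictly from $\infty$ to $0$ on $(\lambda_1,\infty)$. On $(\lambda_2,\lambda_1)$ it is strictly convex, so at most one solution of $\phi=1$ there has $\phi'\ge0$. This proves (i).

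Let $x$ be a local maximizer. The first-order condition reads $(z-B)x=b$ for some real $z$. Since $b$ is generic, $z$ is not an eigenvalue. The second-order condition says that the quadratic form of $z-B$ is non-negative on $x^\perp$. By the min–max principle, $z>\lambda_2$.

Suppose that $z<\lambda_1$, and put $y:=(z-B)^{-1}x$. Then $\phi'(z)=-2\langle x,y\rangle$. If $\langle x,y\rangle>0$, the vector $y$ and the subspace $x^\perp$ span the whole space. They are orthogonal for the form of $z-B$, and $\langle y,(z-B)y\rangle=\langle x,y\rangle>0$. This would give $z-B\ge0$, contradicting $z<\lambda_1$. Hence $\phi'(z)\ge0$, which proves (ii).

For (iii), let $z_k$ be the parameter of $x_k$. Since $|x_k|=1$, the distance from $z_k$ to the spectrum is at most $|b|/k$. If $-\infty<\lambda_2<\lambda_1$, then $\phi'<0$ on an interval immediately to the right of $\lambda_2$, and this interval does not depend on the scale of $b$. So (4.1) forces $z_k\to\lambda_1$, and
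$$
\langle x_k,Bx_k\rangle=z_k-\langle b,x_k\rangle/k\to\lambda_1 .
$$
If $\lambda_1$ is simple, the components of $x_k$ orthogonal to $u$ tend to zero. The remaining component has the sign of $z_k-\lambda_1$. ∎
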